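# Counterfactual causes, one ball at a time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Parreaux, Piribauer and Baier proved that counterfactual causes in transition systems can be checked in polynomial time for the prefix, Hamming, generalized Hamming and Levenshtein distances. They use four constructions. We give one short proof for all four distances, using only reachability in an unweighted graph. It also handles ultimately periodic executions and shows that the problem is NL-complete. We add short proofs of their results on games with the prefix distance and on minimal explanations. Their polynomial-time claim for the Hamming distance in acyclic games is false unless P = NP.

## 1. The theorem and its history

A *transition system* is a finite directed graph $(S,\to)$ with an initial state $s_0$ and a labelling $L:S\to\Sigma$. A state without successors is *terminal*. A *run* is a path from $s_0$ that is infinite or ends in a terminal state. Its *trace* is its sequence of labels.

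The distance between two runs is one of the following distances between their traces $x$ and $y$.

- **Prefix.** The distance is $0$ if $x=y$. Otherwise it is $2^{-j}$, where $j$ is the length of the longest common prefix.
- **Hamming.** The distance is the number of positions where $x$ and $y$ differ. A position present in only one word counts as a difference. This covers both the ordinary and the generalized Hamming distance of [1].
- **Levenshtein.** The distance is the least cost of an *alignment*. This is a finite or infinite sequence of columns $(a,b)$, $(a,\varepsilon)$ or $(\varepsilon,b)$ whose first entries spell $x$ and whose second entries spell $y$. A column $(a,a)$ costs $0$, and every other column costs $1$. Columns containing the empty word $\varepsilon$ are *gaps*.

The last two distances are $\infty$ between a finite and an infinite word.

We are given a set $E$ of terminal states and a set $C$ of states disjoint from $E$. The *effect* $\Phi$ is either "visits $E$" or "avoids $E$". We are also given a run $\pi$ that visits $C$ and satisfies $\Phi$. An *alternative* is a run that avoids $C$. The set $C$ is a *cause* if an alternative exists and no alternative closest to $\pi$ satisfies $\Phi$.

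The main theorem of [1] is stated there in four parts, as Theorems 4, 5, 7 and 8.

**Theorem 1.** *For each of these distances and both kinds of effect, one can decide in polynomial time whether $C$ is a cause on a given finite run $\pi$.*

### Previous proofs

The only proof I know is that of [1], which treats the distances separately:

- The prefix distance uses a sequence of state sets and temporal-logic checks.
- The Hamming distance uses a weighted layered system.
- The generalized Hamming distance uses a second weighted system, with special edges for runs that are too short or too long.
- The Levenshtein distance uses a third weighted system.

The last three arguments compare shortest-path lengths. They need case distinctions for the kind of effect, for missing paths and for infinite runs. Classical algorithms for the edit distance from a word to a regular language [2, 3] could replace part of this work. They do not cover the prefix distance or infinite alternatives.

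### What is new

The proof below never computes a shortest distance. It asks whether some *ball* around $\pi$ contains an alternative, but none with the effect. After padding, every ball for every distance has the same form: match a pattern with at most $k$ errors. One unweighted graph and one correctness argument therefore replace the four constructions. Ties, unequal lengths and infinite runs all go through the same test.

The ingredients are classical. The use of balls is Lewis's "system of spheres" [4]. Automata that record a pattern position and an error count come from approximate string matching [5, 6]. Their three edit moves also appear in the Levenshtein construction of [1]. The contribution is to reduce the whole theorem to this one construction. The price is a larger polynomial running time.

Section 2 is the complete proof. Section 3 derives two stronger statements from it, one of which was left as future work in [1]. Section 4 treats the complexity claims about games in the abstract of [1].

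## 2. Proof of Theorem 1

Let $w=w_0\cdots w_{n-1}$ be the trace of $\pi$. Let the *ball* $B_r$ be the set of alternatives at distance at most $r$ from $\pi$.

**Step 1: a few balls suffice.** If there is an alternative, the least distance from $\pi$ to an alternative lies in the following set $R$.

- For the prefix distance, $R=\{0\}\cup\{2^{-j}:0\le j\le n\}$. This contains every possible distance from $\pi$.
- Otherwise, $R=\{0,1,\dots,n+|S|\}\cup\{\infty\}$. Indeed, if a finite alternative exists, then one has no repeated state, and its distance is at most $n+|S|$. If none exists, all alternatives are at distance $\infty$.

The closest alternatives form the smallest nonempty ball. Hence

$$
C\text{ is a cause}\iff\text{for some }r\in R,\ B_r\text{ is nonempty and has no run satisfying }\Phi. \tag{1}
$$

**Step 2: every ball is described by a pattern.** Add a state $\bot$ with a fresh label $\#$. Add an edge to $\bot$ from itself and from every terminal state. Identify each finite run $\rho$ with $\rho\bot^\omega$, so that all runs are now infinite.

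This preserves visits to $C$ and $E$, and it preserves the distances. For the prefix and Hamming distances this is immediate. For the Levenshtein distance, an alignment of finite words extends by free columns $(\#,\#)$. Conversely, erasing every $\#$ from an alignment of padded words does not increase its cost.

Introduce a wildcard $*$, with every column $(*,b)$ costing $0$. Allow gaps only for the Levenshtein distance. Then $B_r$ consists of the alternatives whose trace can be aligned with the following pattern $p$ at cost at most $k$.

| Radius $r$ | Pattern $p$ | Budget $k$ |
|---|---|---|
| finite Hamming or Levenshtein radius, or prefix radius $0$ | $w\,\#^\omega$ | $r$ |
| prefix radius $2^{-j}$ | $w_0\cdots w_{j-1}\,*^\omega$ | $0$ |
| $\infty$ | $*^\omega$ | $0$ |

**Step 3: test the ball by graph search.** Write $p=p_0\cdots p_{m-1}p_m^\omega$ with $m\le n$, and put $i^+=\min(i+1,m)$. Form a graph with vertices $(i,s,b)$, where $0\le i\le m$, $s\notin C$ is a state, and $0\le b\le k$. Such a vertex means that $p_i$ and $L(s)$ are the next letters to be read, and budget $b$ remains. Include the following edges whenever both ends are vertices.

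| Column read | Edge from $(i,s,b)$ to | Condition |
|---|---|---|
| $(p_i,L(s))$ | $(i^+,\ t,\ b-\mathrm{cost}(p_i,L(s)))$ | $s\to t$ |
| $(\varepsilon,L(s))$ | $(i,\ t,\ b-1)$ | $s\to t$, gaps allowed |
| $(p_i,\varepsilon)$ | $(i^+,\ s,\ b-1)$ | gaps allowed |

The start vertex is $(0,s_0,k)$. (If $s_0\in C$, there is no alternative and we answer no.)

An infinite walk from the start reads at most $k$ gaps, so it uses infinitely many edges of the first kind. It therefore spells an alternative, together with an alignment to all of $p$ of cost at most $k$. Conversely, an alternative with such an alignment gives an infinite walk, column by column. So the infinite walks from the start spell exactly the runs in $B_r$, and each walk visits the same states as its run. Consequently:

- $B_r$ is nonempty iff a cycle is reachable from the start.
- $B_r$ has a run avoiding $E$ iff this remains true after deleting the vertices with $s\in E$.
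- $B_r$ has a run visiting $E$ iff a cycle is reachable from the start by way of such a vertex.

Thus (1) is decided by reachability tests in $|R|$ graphs of polynomial size. ∎

*A convention.* Read literally, the prefix formula in [1] assigns $2^{-n}$ to two equal traces of length $n$, although [1] requires $d(x,x)=0$. For that reading, omit $0$ from $R$. The prefix distance on state sequences is the case of an injective labelling.

## 3. Two consequences of the proof

**Theorem 2.** *Theorem 1 also holds when $\pi$ is an ultimately periodic run, given by a prefix and a loop. For each distance, the problem is NL-complete, whether or not such runs are allowed.*

*Proof.* Let the trace of $\pi$ be $w=w_0\cdots w_{\ell-1}(w_\ell\cdots w_m)^\omega$. Use $w$ in place of the pattern $w\#^\omega$, and set $m^+=\ell$ for this pattern. Steps 2 and 3 are otherwise unchanged. It remains to bound the radii. Let $N=(m+1)(|S|+1)$, which bounds the number of pairs $(i,s)$.

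Suppose the least Hamming or Levenshtein distance to an alternative is a finite number $k$. An infinite walk with budget $k$ must then pass through all $k+1$ budget values. No pair $(i,s)$ occurs with two different budgets, since cutting out the part between them would give a cheaper walk. So $k<N$.

For the prefix distance, suppose an alternative matches the first $N+1$ letters of $w$. Then a pair $(i,s)$ repeats during these steps. Repeating the part between the two occurrences forever gives an alternative with trace $w$. So the least distance is $0$ or is $2^{-j}$ with $j\le N$.

The graphs can be constructed in logarithmic space. To verify (1), guess $r$ and check one reachability property and the negation of another. This is in NL because NL = coNL [7, 8].

For hardness, take a directed graph on $q$ vertices, with two marked vertices $a$ and $b$. Add all self-loops and unroll the graph into layers $0,\dots,q$. Add a fresh path of $q+1$ states, from $c$ to $e$. Add an initial state with edges to $(a,0)$ and $c$.

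Let $\pi$ be the run through $c$, let $C=\{c\}$, and let $E=\{e,(b,q)\}$. Give all states the same label, so that all runs have the same trace. Then $C$ is a cause for "visits $E$" iff $b$ is unreachable from $a$. Directed unreachability is NL-complete, again because NL = coNL. ∎

## 4. Games

A *game* is a finite directed graph with vertex set $V$, an initial vertex $v_0$, and some terminal *target* vertices. Every other vertex belongs to one of two players, Reach and Safe. A *play* is a maximal path from $v_0$. Reach wins it if it ends in a target, and Safe wins otherwise. In particular, Reach loses at a non-target terminal vertex, as in the treatment of acyclic games in [1].

Fix a player, and let $V_\Pi$ be the set of her nonterminal vertices. A *strategy* chooses one successor at each vertex of $V_\Pi$, so strategies are memoryless. A strategy *wins*, or *avoids $C$*, if all plays consistent with it do.

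Fix a strategy $\sigma$ and put $\mathrm{Diff}(\tau)=\{v\in V_\Pi:\tau(v)\ne\sigma(v)\}$. The distances in [1] are these:

- $D_{\rm pref}(\sigma,\tau)$ is the Hausdorff distance between the sets of $\sigma$-plays and $\tau$-plays, under the prefix distance on vertex sequences.
- $D_{\rm Ham}(\sigma,\tau)=|\mathrm{Diff}(\tau)|$.
- $D^*(\sigma,\tau)$ is the largest number of distinct vertices of $\mathrm{Diff}(\tau)$ on a single $\sigma$-play or $\tau$-play.

A set $C$ of non-target vertices is a *$D$-cause* if:

1. some losing $\sigma$-play visits $C$;
2. some strategy avoids $C$;
3. among the strategies avoiding $C$, all those $D$-closest to $\sigma$ win.

An *explanation* is a set $\mathrm{Diff}(\tau)$ with $\tau$ winning. It is *$D$-minimal* if $\tau$ can be chosen $D$-closest to $\sigma$ among all winning strategies.

### 4.1 The prefix distance

**Theorem 3** ([1, Theorem 12]). *For either player, $D_{\rm pref}$-causes can be checked in polynomial time.*

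As in [1], we freeze early choices and remove an attractor. The proof treats both players together.

*Proof.* Let $h(v)$ be the least number of vertices on a $\sigma$-consistent path from $v_0$ to $v$. Put $m=\min\{h(v):v\in\mathrm{Diff}(\tau)\}$. Empty minima are $\infty$, and $2^{-\infty}=0$.

By induction on length, $\sigma$ and $\tau$ allow the same paths from $v_0$ with at most $m$ vertices. If $m$ is finite, some $\sigma$-play has its $m$-th vertex in $\mathrm{Diff}(\tau)$, and no $\tau$-play shares its first $m+1$ vertices. Hence $D_{\rm pref}(\sigma,\tau)=2^{-m}$.

For $j\in\{1,\dots,|V|,\infty\}$, form the game $G_j$ by keeping only the edge chosen by $\sigma$ at each $v\in V_\Pi$ with $h(v)<j$. The strategies of $G_j$ are exactly those within distance $2^{-j}$ of $\sigma$. As in (1), conditions 2 and 3 hold iff some $G_j$ has a strategy avoiding $C$, but no losing one that does so.

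To test $G_j$, delete $C$. Then repeatedly delete each opponent vertex with a deleted successor, and each vertex of $V_\Pi$ whose successors have all been deleted. Let $W$ be what remains. By induction on the order of deletion, every play of a strategy avoiding $C$ stays in $W$. Conversely, if $v_0\in W$, choosing successors in $W$ avoids $C$. So a strategy avoiding $C$ exists iff $v_0\in W$.

A losing strategy avoiding $C$ exists iff some losing play of $G_j$ stays in $W$. Indeed, such a play can be shortened to a simple path, or to a simple path leading into a simple cycle. It then uses only one outgoing edge at each vertex. So it extends to a strategy that stays in $W$.

Finding a losing play is a reachability test. For Safe we look for a target, and for Reach we look for a cycle or a non-target terminal vertex. The same test decides condition 1: apply it in the graph of $\sigma$, starting from each reachable vertex of $C$. ∎

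### 4.2 One gadget for the hardness results

**Theorem 4.** *Let $D$ be $D_{\rm Ham}$ or $D^*$, and let $\sigma$ be a losing strategy of Reach. The following hold even for acyclic games.*

*(a) Deciding whether some winning strategy is within a given distance of $\sigma$ is NP-hard.*

*(b) Deciding whether a given set is a $D$-minimal explanation is coNP-hard.*

*(c) Deciding whether a given set is a $D$-cause is coNP-hard.*

*For $D_{\rm Ham}$ and arbitrary games, problem (a) is in NP and problem (b) is in coNP.*

Parts (a) and (b), with the upper bounds, imply Theorem 20 and Corollary 21 of [1]. The proofs there use Feedback Vertex Set and, for $D^*$, a further Turing reduction. Gaillard, Patrizi and Perelli [9] used Vertex Cover to prove that repairing a strategy with few changes is NP-complete. We also use Vertex Cover, with a chain that makes the two distances equal.

*Proof.* We use the NP-completeness of Vertex Cover and, equivalently, of Independent Set [10].

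Let $H=(U,F)$ be an undirected graph with $F\ne\emptyset$. List $F\cup U$ as $x_1,\dots,x_q$, with the members of $F$ first. These are the vertices of Reach. Safe owns $v_0,z_1,\dots,z_q$ and a terminal vertex $c$. The only target is $t$. The edges are

$$
v_0\to e\ \ (e\in F),\qquad e\to u\ \ (u\in e\in F),\qquad u\to t\ \ (u\in U),
$$

$$
x_i\to z_i\to c\ \ (i\le q),\qquad z_i\to x_{i+1}\ \ (i<q).
$$

All edges go forward in the order $v_0,x_1,z_1,\dots,x_q,z_q,c,t$, so the game is acyclic.

Put $\sigma(x_i)=z_i$. The losing $\sigma$-play $v_0x_1z_1\cdots x_qz_qc$ visits every vertex of Reach. Therefore

$$
D^*(\sigma,\tau)=D_{\rm Ham}(\sigma,\tau)=|\mathrm{Diff}(\tau)|\quad\text{for every }\tau.
$$

A strategy $\tau$ wins iff it avoids $c$. This happens iff it sends every $e\in F$ to an endpoint $u$ with $\tau(u)\ne\sigma(u)$. So the explanations are exactly the sets $F\cup K$ with $K$ a vertex cover of $H$.

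**(a)** A winning strategy within distance $|F|+k$ exists iff $H$ has a vertex cover of size at most $k$.

**(b)** Take a nonempty graph $J$ with independence number $\alpha(J)$, and an integer $k$ with $1\le k\le|V(J)|$. Form $H$ by adding an independent set $I$ of $k$ new vertices, each adjacent to all of $J$. Every independent set of $H$ lies in $I$ or in $J$, and vertex covers are the complements of independent sets. So $V(J)$ is a minimum vertex cover iff $\alpha(J)\le k$. Equivalently, $F\cup V(J)$ is a minimal explanation iff $\alpha(J)\le k$.

**(c)** Use the graph $H$ from (b). For $u\in I$, redirect the edge $u\to t$ to a new non-target terminal vertex. Put $C=\{c\}$. The strategies avoiding $C$ still correspond to vertex covers, and the closest ones correspond to minimum covers. Conditions 1 and 2 hold.

If $\alpha(J)<k$, the only minimum cover is $V(J)$, so every closest strategy wins. If $\alpha(J)\ge k$, some minimum cover contains $I$. A strategy with that cover can send an edge of $H$ to its endpoint in $I$, and then it loses. So $C$ is a cause iff $\alpha(J)<k$.

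**Upper bounds.** For (a), guess the strategy and check it by graph search. For (b), first test whether the given set $X\subseteq V_\Pi$ is an explanation. Force the choices of $\sigma$ outside $X$ and forbid them in $X$. Reject if a vertex of $X$ is left with no choice. Otherwise solve the resulting reachability game, which takes polynomial time and needs only memoryless strategies [11]. If $X$ is an explanation, non-minimality is certified by a winning $\tau$ with $|\mathrm{Diff}(\tau)|<|X|$. ∎

If non-target terminal vertices are disallowed, a self-loop at $c$ gives (a) and (b) for general games.

**Two claims of [1] that are not reproved here.** Theorem 13 of [1] asserts that $D_{\rm Ham}$-causes in acyclic games can be checked in polynomial time. By (c), this would imply P = NP. The argument given there equates the number of changed choices along one play with the number of changed choices in the whole game.

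Theorem 22 of [1] asserts that a $D^*$-closest winning strategy can be computed in polynomial time when the graph of $\sigma$ is acyclic. On our gadget this would compute a minimum vertex cover, so it too would imply P = NP. Neither claim is needed for Theorem 1.
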